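\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title[Stable patterns on rough domains]{Stable patterns of reaction-diffusion
equations on rough domains and the dimension of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the number of distinguishable stable states of the equation
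$\partial_tu-\e^2\Delta u+f(u)=0$ on a bounded domain in $\R^N$ with a rough
boundary. The Kolmogorov entropy of the global attractor is in general of
volume order $\e^{-N}$. We prove that the stable equilibria, to which typical
trajectories converge, have entropy $O(\e^{-d})$ whenever the boundary has
finite upper Minkowski content of dimension $d>N-1$. The bound does not depend
on the boundary condition. It holds for every dissipative $C^1$ nonlinearity if
$N\ge3$, and for every smooth one with simple zeros if $N=2$. The exponent is
optimal for all $N$ and all $d\in(N-1,N)$. In particular, it is attained on the
Koch snowflake under Neumann and nonlocal Robin conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The long-term behavior of a dissipative reaction-diffusion equation is
traditionally described by its global attractor, and its complexity by the
dimension or the Kolmogorov entropy of that set \cite{CE,Z}. Building on the
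linear theory of Robin problems on arbitrary open sets \cite{AW,D}, Gal and
Warma \cite{GW} showed that finite dimensional global and exponential
attractors exist on very irregular domains, such as snowflakes, cusps and
ramified trees. Thus the classical picture survives the loss of smoothness.
This leaves open what a rough boundary actually changes. The size of the
attractor does not answer the question, since its order is dictated by the
volume. Moreover, as is pointed out in \cite{GW}, the attractor need not be
what one observes.

The purpose of this paper is to show that the complexity of the
\emph{observable} final states is controlled by the dimension of the boundary.
On a bounded domain $\Omega\subset\R^N$, $N\ge2$, we consider the problem of
\cite{GW} with diffusion length $\e\in(0,1/2]$,
\begin{align}
\partial_tu-\e^2\Delta u+f(u)&=0\quad\text{in }\Omega\times(0,\infty),
\label{eq}\\
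\partial_{\mathbf n}u\,d\sigma+(u+\Theta_\mu(u))\,d\mu&=0
\quad\text{on }\partial\Omega\times(0,\infty).\label{bc}
\end{align}
Here $\sigma$ is the surface measure, $\mu$ is a Borel measure on
$\partial\Omega$, and $\Theta_\mu$ is the nonlocal operator with kernel
$|x-y|^{-(N-1+2s)}$, $0<s<1$. The choice $\mu=0$ gives the Neumann condition.

By a principle of Hirsch \cite{Hi,EHS}, typical trajectories converge to
\emph{stable} equilibria, that is, to equilibria whose linearization has no
negative eigenvalue. This remains true on rough domains (see the Appendix). We
therefore study the set $\mathcal S_\e$ of stable equilibria. For the Neumann
problem on a convex domain it contains only constants, by the theorem of
Casten, Holland \cite{CH} and Matano \cite{Ma}, while necks in the domain
create nonconstant ones \cite{Ma,KS}. Le \cite{Le} recently proved that
$\mathcal S_\e$ is finite for the Neumann Allen--Cahn problem on Lipschitz
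domains. In periodic media and on lattices, the number of stable states can be
exponential in the volume \cite{ABC,Ke}. We know of no earlier estimate which
excludes this for \eqref{eq} with a general $f$, or which relates the size of
$\mathcal S_\e$ to the dimension of $\partial\Omega$.

For a set $X$ of functions, let $\HH_\delta(X;D)$ be the logarithm of the least
number of sets of diameter at most $\delta$ in $L^\infty(D)$ needed to cover
$X$. Put
\[
\Omega_\e=\{x\in\Omega:\dist(x,\partial\Omega)>\e\}.
\]
We say that $\Omega$ satisfies (H$_d$) if, for all $r\in(0,1]$, its boundary
can be covered by $C_\Omega r^{-d}$ balls of radius $r$. The following are
special cases of our results. The hypothesis (H$_\mu$), stated in Section
\ref{prelim}, only serves to make the problem well posed.

\begin{theorem*}[A]
Assume {\rm(H$_\mu$)} and {\rm(H$_d$)} with $d\in(N-1,N)$. Let $f\in C^1(\R)$
satisfy $f(t)t>0$ for large $|t|$. If $N=2$, assume also that $f$ is smooth and
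has only simple zeros. Then for every $\delta>0$ there is $C$, independent of
$\e$, $\mu$ and $s$, such that
\[
\HH_\delta(\mathcal S_\e;\Omega_\e)\le C\e^{-d}.
\]
In contrast, if $f$ is odd and $f'(0)<0$, the global attractor $\mathcal G_\e$
satisfies $\HH_\delta(\mathcal G_\e;\Omega_\e)\ge c\,\e^{-N}$ for small $\delta$
and $\e$.
\end{theorem*}

\begin{theorem*}[B]
Let $f(u)=u^3-u$, let $\Omega$ be the Koch snowflake and let $d=\log4/\log3$.
Suppose that $\mu=0$, or that $\mu=\mathcal H^d|_{\partial\Omega}$ and
$s<d-\frac12$. Then for $0<\delta<1$ and all small $\e$,
\begin{equation}\label{sharp}
c\,\e^{-d}\le\HH_\delta(\mathcal S_\e;\Omega_\e)\le C\e^{-d}.
\end{equation}
Moreover, for every $N\ge2$ and $d\in(N-1,N)$ there is a domain satisfying
{\rm(H$_d$)} and {\rm(H$_\mu$)} with $\mu=0$ on which \eqref{sharp} holds.
\end{theorem*}

On a Lipschitz domain our upper bound is $C\e^{1-N}\log^5(1/\e)$. Hence, as
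$\e\to0$, the snowflake carries far more distinguishable stable patterns than
any planar Lipschitz domain, although the attractors have entropies of the same
order. Theorem \ref{main} covers equilibria of any Morse index and interpolates
between the orders $\e^{-d}$ and $\e^{-N}$.

The main step is an interior estimate (Theorem \ref{local}). Up to logarithms,
the bounded stable solutions of $\Delta u=f(u)$ in a cube of size $R$ have
entropy at most $R^{N-1}$. This cannot be deduced from a bound on the area of
the interfaces, because parallel Allen--Cahn layers spaced by a large multiple
of $\log R$ are stable in the cube and have area of order $R^N/\log R$. Nor do
we classify entire stable solutions when $N\ge3$. Even for the Allen--Cahn
equation in $\R^3$ this was done only very recently \cite{CFFFS,LLW}. Instead,
we use the inequality of Sternberg and Zumbrun \cite{SZ} to find a small family
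of flat discs, on each of which $u$ is almost constant, that passes close to
every coordinate segment along which $u$ changes appreciably. These discs
encode $u$. Describing edges by flat pieces is familiar in approximation theory
\cite{Don}, and we select the discs by the greedy covering method \cite{Lo}.

In the plane we also need a bound on the total curvature of the level sets. For
double-well potentials such bounds follow from the work of Wang and Wei
\cite{WW}. We give a direct proof for general $f$ with simple zeros, based on
the function $\frac12|\nabla u|^2-F(u)$, $F'=f$, of Modica \cite{Mo1}. Related
integral estimates for stable Allen--Cahn solutions appear in \cite{LLW,Cal}.
The lower bound in Theorem B combines the neck construction of Kohn and
Sternberg \cite{KS} with monotone iteration \cite{Sa}.

Section \ref{prelim} fixes the setting, and Section \ref{cube} proves the
interior estimate. Sections \ref{upper} and \ref{lower} contain the upper and
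lower bounds on rough domains. Section \ref{sum} lists what remains open. The
Appendix treats the convergence of typical trajectories.

\section{Preliminaries}\label{prelim}

\subsection{The dynamical system}

Following \cite[Section 2]{GW}, let
$\mathcal A(u,v)=\int_\Omega\nabla u\cdot\nabla v+\mathcal B(u,v)$, where
\[
\mathcal B(u,v)=\int_{\partial\Omega}uv\,d\mu
+\iint_{\partial\Omega\times\partial\Omega}
\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N-1+2s}}\,d\mu_x\,d\mu_y .
\]
Let $\mathcal V$ be the completion of
$\{u\in W^{1,2}(\Omega)\cap C(\overline\Omega):\mathcal B(u,u)<\infty\}$ in the
norm $(\mathcal A(u,u)+\|u\|_2^2)^{1/2}$. We use the following hypotheses.
\begin{enumerate}
\item[\textbf{(H1)}] $f\in C^1(\R)$, and $f(t)t>0$ for $|t|\ge M$.
\item[\textbf{(H2)}] $f\in C^\infty(\R)$, and $f'(t)\neq0$ whenever $f(t)=0$.
\item[\textbf{(H$_\mu$)}] $\mathcal V$ embeds continuously and injectively in
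$L^p(\Omega)$ for some $p>2$.
\end{enumerate}
Hypothesis (H$_\mu$) holds on extension domains if $\mu=0$, and on the
snowflake if $\mu=\mathcal H^d|_{\partial\Omega}$ \cite[Section 2]{GW}. Under
(H$_\mu$), $\mathcal A$ is a Dirichlet form. Its generator $A$ has compact
resolvent, and $e^{-tA}$ maps $L^2$ to $L^\infty$ for $t>0$. By the interior
strong maximum principle, $e^{-tA}$ improves positivity. Problem
\eqref{eq}--\eqref{bc} is understood as $\partial_tu+\e^2Au+f(u)=0$.

Under (H1) and (H$_\mu$) we have the following standard facts
(cf.\ \cite[Sections 3--4]{GW}). The problem generates an order preserving
semigroup $S(t)$ of continuous maps of $L^\infty(\Omega)$. Comparison with
$\dot z=-f(z)$ shows that the ball $\|u\|_\infty\le M$ is invariant and attracts
all bounded sets. Orbits are precompact in $L^\infty$ for $t\ge1$, and a global
attractor $\mathcal G_\e$ attracts bounded sets in the $L^\infty$ norm. If $F$ is
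a primitive of $f$, then
\[
\mathcal L(u)=\frac{\e^2}2\mathcal A(u,u)+\int_\Omega F(u)
\]
is a strict Lyapunov function, so each $\omega$-limit set is a compact connected
set of equilibria. An equilibrium $u$ belongs to $\mathcal S_\e$ if the lowest
eigenvalue $\lambda_1(u)$ of $\e^2A+f'(u)$ is nonnegative.

\subsection{A consequence of stability}

A bounded solution of $\Delta u=f(u)$ in an open set $U$ lies in
$C^2(U)\cap W^{3,2}_{\rm loc}(U)$. We call it \emph{stable in $U$} if
\[
\mathcal Q(\psi):=\int|\nabla\psi|^2+f'(u)\psi^2\ge0
\quad\text{for all }\psi\in C_c^\infty(U).
\]
Put $g=|\nabla u|$. Let $a=(|D^2u|^2-|\nabla g|^2)^{1/2}$ on $\{g>0\}$, and $a=0$
elsewhere. On $\{g>0\}$, with $\mathbf e=\nabla u/g$, we have
\begin{equation}\label{a}
a=g|\nabla\mathbf e|,\qquad |D^2u\,\xi|\le a|\xi|\quad\text{if }\xi\perp\nabla u .
\end{equation}
The case $\psi=0$ of the next lemma is the inequality of \cite{SZ}.

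\begin{lemma}\label{SZ}
Let $u$ be stable in $U$. Then $\nu=\Delta g-f'(u)g$ is a nonnegative Radon
measure, and $g\,d\nu=a^2dx$. If $\eta,\psi$ are Lipschitz with compact support
in $U$ and $\eta=1$ near the support of $\psi$, then
\begin{equation}\label{sz}
\int\eta^2a^2+2\int\psi\,d\nu\le\int g^2|\nabla\eta|^2+\mathcal Q(\psi).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta\nabla u=f'(u)\nabla u$, the function $g_\tau=(g^2+\tau^2)^{1/2}$
satisfies $\Delta g_\tau\ge f'(u)g^2/g_\tau$. Letting $\tau\to0$ gives $\nu\ge0$.
Next,
\[
g\nu=\tfrac12\Delta g^2-|\nabla g|^2-f'(u)g^2=|D^2u|^2-|\nabla g|^2=a^2,
\]
because $D^2u$ and $\nabla g$ vanish a.e.\ on $\{g=0\}$. Finally, integration by
parts yields
\[
0\le\mathcal Q(\eta g+\psi)=\int g^2|\nabla\eta|^2-\int\eta^2g\,d\nu
-2\int\psi\,d\nu+\mathcal Q(\psi).\qedhere
\]
\end{proof}

\section{Entropy of stable solutions in a cube}\label{cube}

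Let $Q_R=(-R,R)^N$, and let $\mathcal U_R$ be the set of solutions of
$\Delta u=f(u)$ with $|u|\le M$ that are stable in $Q_{9R}$.

\begin{theorem}\label{local}
Let $f\in C^1(\R)$. Put $\alpha=N-1$ if $N\ge3$ or if {\rm(H2)} holds, and
$\alpha=3/2$ otherwise. For each $\delta>0$ there are $C$ and $R_0\geq2$ such that
\[
\HH_\delta(\mathcal U_R;\overline{Q}_R)\le CR^\alpha\log^4R
\quad\text{for all }R\ge R_0 .
\]
\end{theorem}

In this section $R$ is large, and constants are independent of $R$ and of
$u\in\mathcal U_R$. By interior estimates, there is $\Lambda\ge1$ such that
$|\nabla u|,|D^2u|\le\Lambda$ on $Q_{8R}$. Use \eqref{sz} with a standard cutoff
$\eta$, first with $\psi=0$ and then with $\|\psi\|_{W^{1,2}}=1$. We obtain
\begin{align}
\int_{Q_{7R}}g\,d\nu=\int_{Q_{7R}}a^2&\le CR^{N-2},\label{a2}\\
\int\psi\,d\nu&\le C\|\psi\|_{W^{1,2}}\quad\text{if $N=2$ and
$\operatorname{supp}\psi\subset Q_{7R}$}.\label{nu}
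\end{align}

\subsection{Total curvature in the plane}

For $N=2$, estimate \eqref{a2} only gives $\int_{Q_{3R}}a\le CR$. Under (H2) we
gain almost a factor $R$.

\begin{proposition}\label{curv}
Let $N=2$ and assume {\rm(H2)}. Let $I\subset[-M,M]$ be a compact set containing
no zero of $f$. Then for large $R$ and all $u\in\mathcal U_R$,
\[
\int_{Q_{3R}\cap\{u\in I\}}a\le C\log^2R .
\]
\end{proposition}

\begin{proof}
\emph{Step 1} (Local models). Call a \emph{model} a stable solution in $\R^2$
bounded by $M$. Models are known to be one-dimensional (cf.\ \cite{Dan}). Indeed,
logarithmic cutoffs in \eqref{sz} give $2\int\psi\,d\nu\le\mathcal Q(\psi)$ for
all $\psi$. Scaling $\psi$ gives $\nu=0$, hence $a=0$. By the strong maximum
principle, either $g\equiv0$, or $g>0$ and then $\mathbf e$ is constant. A model
is therefore either a constant $z$ with $f(z)=0<f'(z)$, or a \emph{front}
$q(\mathbf e\cdot x)$ with $q'>0$. The limits $z_-<z_+$ of a front are constant
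models, and $\frac12q'^2=F(q)-F(z_\pm)$.

Fix $K$ large and $\omega$ small. By compactness, if $R$ is large then for each
$x\in Q_{8R}$ the function $u$ is within $\omega$ of a model in $C^1(B_K(x))$.
The function
\[
P=\tfrac12g^2-F(u)
\]
is constant for each model, and only finitely many constants occur. As $Q_{8R}$
is connected, all models approximating $u$ have the same constant. We normalize
$F$ so that it is zero, and from now on consider only models with $P=0$. The
ranges of the corresponding fronts are finitely many disjoint open intervals.
Since $F\ge0$ near the closure of the range of each such model,
\begin{equation}\label{Fpos}
F(u)\ge0,\quad\text{that is,}\quad 2P\le g^2\quad\text{in }Q_{8R}.
\end{equation}
If $\vartheta$ is a local argument of $\nabla u$, the equation gives
$\nabla P=g^2(-\partial_2\vartheta,\partial_1\vartheta)$. Thus, on $\{g>0\}$,
\begin{equation}\label{P}
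\dv(g^{-2}\nabla P)=0,\qquad|\nabla P|=ga,\qquad|\dv\mathbf e|\le a/g .
\end{equation}
Let $\eta$ be a cutoff supported in $Q_{7R}$, equal to $1$ on $Q_{6R}$, with
$|\nabla\eta|\le C/R$.

\emph{Step 2} (The positive part of $P$). Let $E=\{P>R^{-2}\}$. By \eqref{Fpos}
we may test \eqref{P} with $\eta^2\log(R^2P)\one_E$. This gives
\[
\int_E\frac{\eta^2a^2}P\le C\log R\int_E|\nabla\eta|\frac{\eta a}{\sqrt P},
\qquad\text{hence}\qquad\int_E\frac{\eta^2a^2}P\le C\log^2R .
\]
The function $p=(\sqrt{P_+}-R^{-1})_+$ satisfies $p\le\sqrt{P_+}\le g$ and
$|\nabla p|\le gaP^{-1/2}\one_E$. Integrating $\dv(p^2\eta^2u\,\mathbf e)$ and
using $\nabla u\cdot\mathbf e=g$, we find
\[
\int p^2\eta^2g\le C\int_Epg\eta\Big(\frac{\eta a}{\sqrt P}+|\nabla\eta|\Big)
\le C\log R\,\Big(\int p^2\eta^2g\Big)^{1/2}.
\]
As $P_+\le2p^2+2R^{-2}$, it follows that
\begin{equation}\label{plus}
\int_{Q_{6R}}gP_+\le C\log^2R .
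\end{equation}

\emph{Step 3} (A coercive equation). Fix a front $q$ with range $(z_-,z_+)$. The
function $\phi=\sqrt{2F}$ is smooth on $[z_-,z_+]$, with
$\phi'(z_\pm)^2=f'(z_\pm)>0$ and $q'=\phi(q)$. Let $\bar u$ be the truncation of
$u$ to $[z_-,z_+]$, and set
\[
w=(\phi(\bar u)-g)_+,\qquad
V=\phi'(\bar u)^2-\phi''(\bar u)\min\{g,\phi(\bar u)\}.
\]
On the open set $\{w>0\}$ we have $\bar u=u$, and
\[
\Delta\phi(u)=\phi''g^2+\phi\phi'^2,\qquad
\Delta g=\nu+(\phi'^2+\phi\phi'')g .
\]
Hence $-\Delta w+Vw=\nu$ there. Let $\psi$ be Lipschitz, supported in $Q_{7R}$
and nonnegative on $\{w>0\}$. Testing with $\psi\min\{1,(w/\tau-1)_+\}$ and
letting $\tau\to0$, we get
\begin{equation}\label{kato}
\mathcal T(w,\psi):=\int\nabla w\cdot\nabla\psi+Vw\psi
\le\int_{\{w>0\}}\psi\,d\nu .
\end{equation}

We claim that $\mathcal T(\psi,\psi)\ge c\|\psi\|_{W^{1,2}}^2$ for all $\psi$
supported in $Q_{7R}$. First replace $u$ by a model. If this is not a front with
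range $(z_-,z_+)$, then $V$ is one of the positive constants $f'(z_\pm)$.
Otherwise $V=\phi'(q)^2-\phi''(q)q'$, and in one variable
\[
\int\psi'^2+V\psi^2=\int(\psi'+\phi'(q)\psi)^2 .
\]
The last integrand vanishes only for multiples of $1/q'\notin L^2(\R)$, and
$V\to f'(z_\pm)$ at infinity. So zero is neither an eigenvalue nor in the
essential spectrum. Thus $-\Delta+V\ge c_0>0$ for all models. Now take a
partition of unity $\sum\chi_j^2=1$ subordinate to balls of radius $K$, with
$\sum|\nabla\chi_j|^2\le CK^{-2}$. For $u$ itself,
\[
\mathcal T(\psi,\psi)=\sum_j\mathcal T(\chi_j\psi,\chi_j\psi)
-\sum_j\int|\nabla\chi_j|^2\psi^2\ge(c_0-C\omega-CK^{-2})\|\psi\|_2^2 .
\]
Since $V$ is bounded, the claim follows.

By the claim, \eqref{kato} and \eqref{nu},
\[
c\|\eta w\|_{W^{1,2}}^2\le\mathcal T(w,\eta^2w)+\int w^2|\nabla\eta|^2
\le C\|\eta w\|_{W^{1,2}}+C .
\]
Using \eqref{nu} once more, we conclude that
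\begin{equation}\label{w2}
\int_{Q_{6R}}w^2+\int_{Q_{6R}}w\,d\nu\le C .
\end{equation}

\emph{Step 4} (The negative part of $P$). Put
$\Psi(t)=\big(\int_{z_-}^t\phi\big)\big(\int_t^{z_+}\phi\big)$ and $\xi=\Psi/\phi$.
As $\Psi$ has double zeros at $z_\pm$, the function $\xi$ is smooth on
$[z_-,z_+]$ and $0\le\xi\le C\phi$ there. Extend it smoothly to $\R$. We have
\[
-\xi''\phi^2-\xi'\phi\phi'+(\phi'^2-\phi\phi'')\xi=-\phi^2(\Psi'/\phi)'=2\phi^3 .
\]
On $\{w>0\}$ we have $g=\phi(u)-w$, and therefore
$(-\Delta+V)\xi(u)=2\phi(u)^3+O(w)$. Take $\psi=\zeta\,\xi(u)$ in \eqref{kato},
where $\zeta$ is a standard smooth cutoff supported in $Q_{6R}$ and equal to $1$
on $Q_{5R}$. Integrating by parts and using \eqref{a2} and \eqref{w2}, we obtain
\begin{equation}\label{minus}
\int_{Q_{5R}}\phi(\bar u)^3w\le C\int_{Q_{6R}}(g+w)\,d\nu
+C\int_{Q_{6R}}\Big(w^2+\frac wR\Big)\le C .
\end{equation}

\emph{Step 5} (Conclusion). Let $x\in Q_{3R}$ and $u(x)\in I$. If $\omega$ is
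small in terms of $I$, Step 1 gives $\rho=\rho(I)>0$ and a front such that
$z_-<u<z_+$, $\phi(u)\ge c$ and $g\ge c$ on $B_\rho(x)$. On this ball
$P_-\le\phi(u)w$, and \eqref{P} is uniformly elliptic with a Lipschitz
coefficient. The interior gradient estimate gives
\[
a(x)\le C|\nabla P(x)|\le C\int_{B_\rho(x)}|P|
\le C\int_{B_\rho(x)}\big(gP_++\phi(u)^3w\big).
\]
Integrate in $x$, and apply \eqref{plus} and, for each of the finitely many
ranges, \eqref{minus}.
\end{proof}

\subsection{Flat pieces of level sets}

Fix $\delta\in(0,1]$, and put $\theta=\delta/(20\Lambda)$ and $\ell=\min\{N,3\}$.
A \emph{slice} is a translate of $\R^\ell\times\{0\}\subset\R^N$, and $\nabla'$
is the gradient along slices. If $\nabla'u(y)\ne0$, let $T_y$ be the affine
$(\ell-1)$-plane through $y$ that lies in the slice of $y$ and is orthogonal to
$\nabla'u(y)$.

\begin{definition}
A \emph{disc} is a closed $(\ell-1)$-dimensional round disc in a slice, possibly
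reduced to a point. A \emph{plate} of $u$ is a disc in $\overline Q_{3R}$ on which
the oscillation of $u$ is at most $\delta$.
\end{definition}

\begin{lemma}\label{sheet}
Let $\lambda=R$ if $\ell=3$, and $1\le\lambda\le R$ if $\ell=2$. Suppose that
$x\in Q_{R+1}$ and $\gamma:=|\nabla'u(x)|\ge\delta/(8R)$. Then there are
$r\in(0,R/2]$ and a piece $\Sigma\subset Q_{3R}$ of the level set $\{u=u(x)\}$ in
the slice of $x$, on which $\nabla'u\neq0$, with the following properties.
\begin{enumerate}
\item[(a)] For each $y\in\Sigma$ there is $x^*\in T_y$ such that
$|x^*-x|\le4\theta$, $|x^*-y|\le2r$, and $T_y\cap\overline B_r(x^*)$ is a plate.
\item[(b)] $\displaystyle\int_\Sigma
\frac{\lambda a^{\ell-1}+\lambda^{-1}}{|\nabla'u|}\,d\mathcal H^{\ell-1}
\ge c\,(\log R)^{2-\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $x$, the level set in the slice is the graph of a $C^2$ function $h$ over
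$T_x$. Identify $T_x$ with $\R^{\ell-1}$ and $x$ with $0$, and let
$D_\rho=\{|\xi|<\rho\}$. Let $G(\xi)$ be the value of $\nabla'u/\gamma$ at the
point of the graph above $\xi$. Define $r$ as the supremum of those $\rho\le R/2$
for which the graph continues over $D_\rho$ and
\[
|G-G(0)|\le\theta/(1+\rho)\quad\text{on }D_\rho .
\]
Let $\Sigma$ be the graph over $D_r$. Then
\begin{equation}\label{graph}
|\nabla h|\le\frac{2\theta}{1+r},\qquad\frac\gamma2\le|\nabla'u|\le2\gamma,
\qquad|\nabla G|\le\frac{Ca}\gamma\le CR,
\end{equation}
where the bound on $\nabla G$ comes from \eqref{a}. By the implicit function
theorem the graph continues over a slightly larger disc. Hence either $r=R/2$, or
\begin{equation}\label{stop}
\sup_{D_r}|G-G(0)|=\theta/(1+r).
\end{equation}

To prove (a), let $x^*$ be the point of $T_y$ above $0$. By \eqref{graph}, the
affine function with graph $T_y$ differs from $h$ by at most $4\theta$ at $0$, and
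by at most $8\theta$ on $\overline D_r$. Thus $|u-u(x)|\le8\theta\Lambda<\delta/2$
on $T_y\cap\overline B_r(x^*)$. Clearly $|x^*-y|\le2r$.

If $r=R/2$, the term with $\lambda^{-1}$ already gives (b). So assume
\eqref{stop}. If $\ell=2$, then $\int_{D_r}|G'|\ge\theta/(1+r)$, and the integral
in (b) is at least
\[
c\Big(\frac\lambda{1+r}+\frac r\lambda\Big)\ge c .
\]
If $\ell=3$, we use the potential estimate \cite[Lemma 7.16]{GT} and split the
integral at $|\xi-\xi'|=R^{-3}$, in the spirit of Brezis and Gallouet \cite{BG}:
\[
\frac\theta{1+r}\le C\sup_{\xi\in D_r}\int_{D_r}
\frac{|\nabla G(\xi')|}{|\xi-\xi'|}\,d\xi'
\le CR^{-2}+C\sqrt{\log R}\,\|\nabla G\|_{L^2(D_r)} .
\]
The term $CR^{-2}$ can be absorbed on the left. By \eqref{graph}, the integral in
(b) is then at least
\[
c\Big(\frac{R\gamma}{(1+r)^2\log R}+\frac{r^2}{R\gamma}\Big)\ge\frac c{\log R}.
\]
In the last step we used $R\gamma\ge\delta/8$ if $r\le1$, and the
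arithmetic-geometric mean inequality if $r\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

Consider the grid $\overline Q_R\cap(\theta/N)\mathbb Z^N$. Call a segment $J$
\emph{active} if it is parallel to the $x_1$-axis, its endpoints are grid points,
and the values of $u$ at its endpoints differ by at least $\delta$. There are at
most $CR^{N+1}$ active segments.

\emph{Step 1} (A measure adapted to $u$). Define
\[
d\mathfrak m=(\lambda a^{\ell-1}+\lambda^{-1})\,\one_{Q_{3R}\cap\{u\in I\}}\,dx,
\]
with the following choices. The bounds for the total mass $|\mathfrak m|$ come
from \eqref{a2} and Proposition \ref{curv}.
\begin{itemize}
\item If $N\ge3$, take $\lambda=R$ and $I=[-M,M]$. Then $|\mathfrak m|\le CR^{N-1}$.
\item If $N=2$ and (H2) holds, take $\lambda=R/\log R$. Obtain $I$ by removing
from $[-M,M]$ an open neighborhood of the zeros of $f$ of measure at most
$\delta/4$. Then $|\mathfrak m|\le CR\log R$.
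\item Otherwise take $\lambda=\sqrt R$ and $I=[-M,M]$. Then
$|\mathfrak m|\le CR^{3/2}$.
\end{itemize}
For an active $J$, let $Y_J$ be the set of $y\in Q_{3R}$ with $\nabla'u(y)\ne0$
for which there exist $r\in[0,R/2]$ and $x^*\in T_y$ such that
\[
\dist(x^*,J)\le5\theta,\qquad|x^*-y|\le2r,\qquad
T_y\cap\overline B_r(x^*)\text{ is a plate}.
\]
This set is relatively closed in $Q_{3R}\cap\{\nabla'u\ne0\}$. We claim that
\begin{equation}\label{mass}
\mathfrak m(Y_J)\ge c(\log R)^{2-\ell}\ge\frac{c\,|\mathfrak m|}{R^\alpha\log R}.
\end{equation}
Let $\zeta\in\{0\}\times\R^{N-\ell}$ with $|\zeta|\le\theta$. The image under $u$
of the segment $J+\zeta$ has length at least $9\delta/10$. The part of this
segment where $|\partial_1u|<\delta/(8R)$ has an image of measure at most
$\delta/4$. Hence, for a set of levels $t\in I$ of measure at least $2\delta/5$,
Lemma \ref{sheet} applies at some $x\in J+\zeta$ with $u(x)=t$. By part (a), the
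resulting piece $\Sigma$ lies in $Y_J$. Part (b), the coarea formula in the slice
of $J+\zeta$, and integration in $\zeta$ when $N>3$ now give \eqref{mass}.

\emph{Step 2} (Selection of plates). To each $y$ with $\nabla'u(y)\ne0$ we attach
a list of at most $C\log R$ discs, which does not depend on $J$. The list contains
$\{y\}$. For each $\rho=2^j\theta\le R$, $j\ge0$, it also contains the discs of
radius $\rho$ in $T_y$ centered at the points of a $\rho$-net, of bounded
cardinality, of $T_y\cap\overline B_{8\rho}(y)$.

If $y\in Y_J$, one of these discs is a plate within distance $10\theta$ of $J$.
Indeed, if $r<2\theta$ we take $\{y\}$. Otherwise we choose $\rho$ with
$2\rho\le r<4\rho$ and a listed disc of radius $\rho$ containing $x^*$. This disc
lies in the plate $T_y\cap\overline B_r(x^*)$.

Consider any nonempty family of active segments. Summing \eqref{mass} over it, we
find a point $y$ that belongs to $Y_J$ for a proportion at least
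$c/(R^\alpha\log R)$ of the family. So a single plate is within $10\theta$ of a
proportion at least $c/(R^\alpha\log^2R)$ of the family. We remove these segments
and repeat. After $CR^\alpha\log^3R$ steps no segment is left. Thus $u$ has a
family of at most $CR^\alpha\log^3R$ plates such that each active segment is
within $10\theta$ of one of them.

\emph{Step 3} (Encoding). Fix a collection of at most $R^C$ discs such that every
disc in $\overline Q_{3R}$ is within Hausdorff distance $\theta$ of a member. For
each selected plate we record such a member, and a number in $\delta\mathbb Z$
that is within $\delta$ of all values of $u$ on the plate. On each grid line
parallel to the $x_1$-axis we also record the value of $u$ at the first grid
point, rounded to $\delta\mathbb Z$. The logarithm of the number of possible
records is at most $CR^\alpha\log^4R$.

Call a grid point \emph{marked} if it is the first on its line or is within
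$12\theta$ of a recorded disc. The record determines the marked points, and the
value of $u$ at each of them with error at most
$\delta+13\theta\Lambda\le2\delta$. By Step 2, every active segment contains a
marked point. Let $z$ be an unmarked grid point, and let $z'$ be the last marked
point before it on its line. The segment from the successor of $z'$ to $z$ is not
active, so $|u(z)-u(z')|\le\delta+\theta\Lambda$. Finally, each point of
$\overline Q_R$ is within $\theta$ of the grid. Hence two solutions with the same
record differ by at most $7\delta$ on $\overline Q_R$. Replacing $\delta$ by
$\delta/7$ completes the proof.\qed

\section{Upper bounds on rough domains}\label{upper}

The \emph{index} of a solution of $\e^2\Delta u=f(u)$ in $\Omega$ is the largest
dimension of a subspace of $C_c^\infty(\Omega)$ on which
$\int\e^2|\nabla\psi|^2+f'(u)\psi^2$ is negative definite. Let $\mathcal S^k_\e$
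be the set of all solutions with $|u|\le M$ and index at most $k$. No boundary
condition is imposed. This set contains every equilibrium of
\eqref{eq}--\eqref{bc} of Morse index at most $k$. In particular
$\mathcal S_\e\subset\mathcal S_\e^0$, so the next result contains the first part
of Theorem A.

\begin{theorem}\label{main}
Assume {\rm(H1)}, {\rm(H$_d$)} with $d>N-1$, and {\rm(H2)} if $N=2$. For every
$\delta>0$ there is $C$ such that, for all $\e\in(0,1/2]$ and all $k\geq0$,
\begin{equation}\label{law}
\HH_\delta(\mathcal S_\e^k;\Omega_\e)\le C\e^{-d}
+Ck^{1/N}\e^{1-N}\log^4\Big(2+\frac{1}{k\e^N}\Big),
\end{equation}
where the second term is omitted if $k=0$. For $d=N-1$ the same holds with
$\e^{-d}$ replaced by $\e^{1-N}\log^5(1/\e)$. If $N=2$, $k=0$ and $d>3/2$,
hypothesis {\rm(H2)} is not needed.
\end{theorem}

\begin{proof}
We rescale, so that $\Delta u=f(u)$ in $D=\Omega/\e$. Consider nested dyadic
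grids of closed cubes of half-side $R=2^jR_0$, $j\ge0$, stopping at the first
$R\ge\operatorname{diam}D$. Let $9Q$ be the open concentric dilate of a cube $Q$.
Call a cube $Q$ that meets $D$ \emph{good} if $9Q\subset D$ and $u$ is stable in
$9Q$, and \emph{bad} otherwise. The parent of a bad cube is bad, and no cube of
the top size is good.

By (H$_d$), at most $C(\e R)^{-d}$ cubes of size $R$ are bad because
$9Q\not\subset D$. The cubes of size $R$ fall into $9^N$ classes, each with
pairwise disjoint dilates, and $u$ cannot be unstable in $k+1$ disjoint open sets.
So the number of bad cubes of size $R$ is at most
\[
b(R)=C(\e R)^{-d}+C\min\{k,(\e R)^{-N}\}.
\]

We encode $u$ in three stages. First, for each bad cube we record which of its
children are bad, which takes $2^N$ bits. Second, on each good child of a bad cube
we record $u$ to accuracy $\delta$, using Theorem \ref{local}. Third, for each bad
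cube $Q$ of size $R_0$ we record $u$ on $Q\cap\{\dist(\cdot,\R^N\setminus D)>1\}$.
By the interior gradient estimate, this takes a bounded number of bits per cube.
These sets cover $\Omega_\e/\e$, and so
\[
\HH_\delta(\mathcal S_\e^k;\Omega_\e)\le C\sum_Rb(R)R^\alpha\log^4R .
\]
The first term of $b(R)$ contributes $C\e^{-d}\sum_RR^{\alpha-d}\log^4R$. This is
at most $C\e^{-d}$ if $d>\alpha$, and at most $C\e^{-d}\log^5(1/\e)$ if $d=\alpha$.
For the second term, with $k\ge1$ and $\alpha=N-1$, we split the sum at
$R_*=\e^{-1}k^{-1/N}$. Both parts are at most $CkR_*^{N-1}\log^4(2+R_*)$, which
gives \eqref{law}.
\end{proof}

With some regularity, the boundary layer can be included and the equilibria
themselves can be counted. The next corollary applies to uniform domains, a class
that contains Lipschitz domains and the snowflake.

\begin{corollary}
Under the assumptions of Theorem A, let $\Omega$ be a uniform domain and $\mu=0$.
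Then $\HH_\delta(\mathcal S_\e;\Omega)\le C\e^{-d}$. For each $\gamma>0$, there are
at most $\exp(C_\gamma\e^{-d})$ equilibria with $\lambda_1(u)\ge\gamma$.
\end{corollary}

\begin{proof}
On a uniform domain the Neumann heat equation satisfies the scale invariant
parabolic Harnack inequality \cite[Chapter 3]{GS}. Hence, for some $\beta\in(0,1)$,
\[
|e^{-tA}h(x)-e^{-tA}h(y)|\le C\big(|x-y|/\sqrt t\,\big)^\beta\|h\|_\infty .
\]
An equilibrium satisfies $u=\int_0^\infty e^{-t}e^{-t\e^2A}(u-f(u))\,dt$, so
$|u(x)-u(y)|\le C(|x-y|/\e)^\beta$. By (H$_d$), recording $u$ on
$\Omega\setminus\Omega_\e$ thus takes $C\e^{-d}$ bits. This proves the first
assertion. Next, let $u,v$ be equilibria with $\lambda_1(u)\ge\gamma$. If
$\|u-v\|_\infty$ is small in terms of $\gamma$, then $(\e^2A+b)(u-v)=0$ with
$\|b-f'(u)\|_\infty<\gamma$. This forces $u=v$.
\end{proof}

\section{Lower bounds}\label{lower}

\subsection{Pockets}

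In this subsection and the next, $f(u)=u^3-u$ and $F(u)=\frac14(1-u^2)^2$. Put
\[
c_F=\int_{-1}^1\sqrt{2F},\qquad
\mathcal I_\tau(u;U)=\int_U\frac\tau2|\nabla u|^2+\frac1\tau F(u).
\]
Write $x=(x',x_N)$ and $\varrho=1+x_N^2/4$. We use the neck, its upper half and
its waist:
\[
H=\{|x_N|<\tfrac12,\ |x'|<\varrho\},\quad H_+=H\cap\{x_N>0\},\quad
W=\{x_N=0,\ |x'|\le1\}.
\]
Let $|W|$ be the area of $W$, and let $B'\subset H_+$ be the ball of radius $1/8$
centered at $(0,1/4)$. The following lemma is a version of the classical example
in \cite{KS}.

\begin{lemma}\label{barrier}
There are $m\in(0,|B'|/2)$ and $\kappa>0$ such that, for all small $\tau$, the
conditions $u\in W^{1,2}(H)$, $|u|\le1$ and $\|u-\sgn x_N\|_{L^1(H)}=m$ imply
$\mathcal I_\tau(u;H)\ge c_F|W|+3\kappa$.
\end{lemma}

\begin{proof}
By the Modica--Mortola theorem \cite{Mo2}, a bounded sequence with bounded
energies as $\tau\to0$ has a subsequence converging in $L^1(H)$ to some
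$2\one_E-1$, and $c_F\Per(E;H)$ is at most the lower limit of the energies. So if
the assertion fails for a given small $m$, there is $E\subset H$ with
$|E\triangle H_+|=m/2$ and $\Per(E;H)\le|W|$.

The field $X=\varrho^{1-N}(x'\varrho'/\varrho,1)$ is divergence free and tangent
to the lateral boundary of $H$. Its flux through each horizontal section is $|W|$.
Since $1+\varrho'^2=\varrho$, we have $|X|\le\varrho^{3/2-N}$, which is less than
$1$ off $W$. Let $\zeta=\min\{1,2-4|x_N|\}$ and $H'=H\cap\{|x_N|>1/4\}$. The
Gauss--Green formula gives
\[
\int_H|X|\,d|D\one_E|\ge-\int_E\zeta'X_N\ge|W|-4|(E\triangle H_+)\cap H'| .
\]
Put $Z=\int_H(1-|X|)\,d|D\one_E|$. By the relative isoperimetric inequality in the
two components of $H'$,
\[
|(E\triangle H_+)\cap H'|\le Cm^{1/N}\Per(E;H')\le Cm^{1/N}Z .
\]
Thus $\Per(E;H)\ge|W|+(1-Cm^{1/N})Z$, and $Z=0$ if $m$ is small. Then $\one_E$ is
constant on each half of $H$. For small $m$ this contradicts
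$|E\triangle H_+|=m/2$.
\end{proof}

\begin{definition}
An open set $O\subset\Omega$ is a \emph{pocket of size $r$} if, in suitable
orthogonal coordinates with unit length $r$,
\[
H\subset\Omega,\qquad O\cap H=H_+,\qquad
\overline O\cap\overline{\Omega\setminus O}\subset W,\qquad O\subset B_3 .
\]
We call $\overline B_3$ the ball of the pocket.
\end{definition}

Truncating $\tanh(t/\sqrt2)$, fix an odd Lipschitz function $q:\R\to[-1,1]$ that
equals $1$ for large $t$ and satisfies
$\int_\R\frac12q'^2+F(q)<c_F+\kappa/|W|$. Given a pocket, put $\tau=\e/r$ and, in
the coordinates of the pocket,
\[
v=1+q\big(\pm\dist(x,W)/\tau\big),
\]
with the plus sign on $O$ and the minus sign on $\Omega\setminus O$. Then $v$ is
continuous on $\overline\Omega$ and locally Lipschitz in $\Omega$, with bounded
gradient. The area of $\{\dist(\cdot,W)=t\}$ tends to $2|W|$ as $t\to0$. By the
coarea formula, there is therefore $\tau_0=\tau_0(N)<1/8$ with the following
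properties. For $\tau\le\tau_0$, Lemma \ref{barrier} applies, $v$ vanishes outside
$\overline B_3$, and
\begin{equation}\label{test}
\mathcal I_\tau(v-1;\Omega)\le c_F|W|+\kappa,\qquad
\|v-1-\sgn x_N\|_{L^1(H)}<m .
\end{equation}

\begin{proposition}\label{pockets}
Assume {\rm(H$_\mu$)} with $\mu$ finite. Suppose that $\Omega$ has $n$ pockets of
size $r\ge\e/\tau_0$ with disjoint balls $B^i$, and that the associated functions
satisfy $\mathcal B(v_i,v_i)\le\kappa r^{N-2}$. Then there are $2^n-2$ stable
equilibria whose mutual distances in $L^\infty(\Omega_\e)$ are at least $1$.
\end{proposition}

\begin{proof}
\emph{Step 1} (One pocket). Let $w_i$ minimize
\[
\mathcal E(w)=\frac{\e^2}2\mathcal A(w,w)+\int_\Omega F(w-1)
\]
among the $w\in\mathcal V$ with $0\le w\le2$ that vanish outside $B^i$ and satisfy
$\|w-1-\sgn x_N\|_{L^1(H)}\le m$ in the coordinates of the $i$-th pocket. A
minimizer exists by the direct method. By \eqref{test},
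\[
\mathcal E(w_i)\le\mathcal E(v_i)\le\tau r^N(c_F|W|+2\kappa).
\]
By Lemma \ref{barrier}, the $L^1$ constraint is strict at $w_i$. Hence
$(w_i-t\varphi)_+$ is admissible for $0\le\varphi\in\mathcal V\cap L^\infty$ and
small $t>0$. Taking positive parts does not increase $\mathcal E$, so
$\mathcal E(w_i)\le\mathcal E(w_i-t\varphi)$. Therefore
\begin{equation}\label{sub}
\e^2\mathcal A(w_i,\varphi)+\int_\Omega f(w_i-1)\varphi\le0 .
\end{equation}
By truncation, this holds for all $0\le\varphi\in\mathcal V$.

\emph{Step 2} (Independent choices). For a nonempty proper subset
$Z\subset\{1,\dots,n\}$ set
\[
\underline u=-1+\sum_{i\in Z}w_i,\qquad\overline u=1-\sum_{i\notin Z}w_i .
\]
The supports are disjoint, $f$ is odd, $f(-1)=0$, and
$\mathcal A(1,\varphi)=\int\varphi\,d\mu$. So \eqref{sub} shows that
$\underline u$ is a subsolution and $\overline u$ is a supersolution, and
$-1\le\underline u\le\overline u\le1$. The iteration
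\[
u_0=\underline u,\qquad(\e^2A+3)u_{j+1}=3u_j-f(u_j)
\]
increases to an equilibrium $u=u_Z\le\overline u$. Since $m<|B'|/2$, we have
$w_i>3/2$ on a subset of positive measure of the $i$-th copy of $B'$, which lies
in $\Omega_\e$. On this subset $u_Z>1/2$ if $i\in Z$, and $u_Z<-1/2$ if
$i\notin Z$. This proves the separation.

\emph{Step 3} (Stability). By the strong maximum principle $u>-1$ in $\Omega$,
whereas $\underline u=-1$ on $\Omega\cap B^i$ for $i\notin Z$. So $y_j=u-u_j$
satisfies $y_0\not\equiv0$, $0\le y_{j+1}\le y_j$ and
\[
(\e^2A+3)y_{j+1}=b_jy_j,\qquad b_j=3-\int_0^1f'(u_j+ty_j)\,dt\in[1,4].
\]
In particular $y_j>0$ a.e.\ for $j\ge1$. The operator
$G_j=b_j^{1/2}(\e^2A+3)^{-1}b_j^{1/2}$ is compact, symmetric and positivity
preserving, and $G_j(b_j^{1/2}y_j)\le b_j^{1/2}y_j$. Pairing this inequality with
a nonnegative top eigenfunction gives $\|G_j\|\le1$. Equivalently,
$\e^2A+3\ge b_j$ as forms. As $j\to\infty$, dominated convergence yields
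$\e^2A+f'(u)\ge0$.
\end{proof}

\subsection{Proof of Theorem B}

The upper bounds follow from Theorem \ref{main}. For the lower bounds we apply
Proposition \ref{pockets} with $n\ge c\e^{-d}$.

\emph{Step 1} (Pockets in the snowflake). Let $\Pi_k\subset\Omega$ be the $k$-th
approximating polygon, which has $3\cdot4^k$ edges of length $3^{-k}$. Normalize
one edge to $[0,1]\times\{0\}$, with $\Pi_k$ below it. The points
\[
(7/18,\sqrt3/18)\quad\text{and}\quad(11/18,\sqrt3/18)
\]
are reentrant vertices of $\Pi_{k+2}$ and lie on $\partial\Omega$. Let $W$ be the
chord between them. In coordinates centered at its midpoint, with unit length
$r=3^{-k-2}$, the polygon $\Pi_{k+2}$ contains
\[
\{|x_2|<\sqrt3/2,\ |x_1|<1+|x_2|/\sqrt3\}\supset H .
\]
Thus $W$ is a crosscut of the Jordan domain $\Omega$. The component $O$ of
$\Omega\setminus W$ containing $H_+$ is bounded by $W$ and by six Koch arcs. These
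are built on unit edges whose endpoints lie in $\overline B_{\sqrt3}$, so
$O\subset B_3$. Hence $O$ is a pocket of size $r$.

Midpoints of distinct edges of $\Pi_k$ are at least $3^{-k}/2$ apart, so we can
select $c4^k$ of these pockets with disjoint balls. We choose $k$ so that
$\tau_0/3<\e/r\le\tau_0$. Then $4^k\ge c\e^{-d}$.

\emph{Step 2} (The boundary energy). If $\mu=0$ there is nothing to check. Let
$\mu=\mathcal H^d|_{\partial\Omega}$, so that $\mu(B_\rho(x))\le C\rho^d$. The
snowflake is a uniform domain, hence quasiconvex, and so $v_i$ is Lipschitz on
$\overline\Omega$ with constant $C/r$. Since $s<d-1/2$, we may choose $\beta$ with
$\max\{0,1+2s-d\}<\beta<d$. Then $|v_i(x)-v_i(y)|^2\le C(|x-y|/r)^\beta$, and
\[
\mathcal B(v_i,v_i)\le Cr^d\Big(1+r^{-\beta}\sup_x\int_{\partial\Omega}
|x-y|^{\beta-1-2s}d\mu_y\Big)\le Cr^{d-\beta}.
\]
This is less than $\kappa$ for small $\e$, which proves \eqref{sharp} for the
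snowflake.

\emph{Step 3} (Arbitrary $N$ and $d$). Consider the cup
\[
K=\{|x'|\le2,\ -\tfrac12\le x_N\le1\}\setminus\{|x'|<\varrho,\ x_N<\tfrac12\}
\]
inside the cell $Y=(-4,4)^N$. The set $Y\setminus K$ is a Lipschitz domain in
which $H_+$ is a pocket. For each $k\ge k_0$, place $\lfloor2^{kd}\rfloor$
disjoint copies of $Y$ of side $2^{-k}$ in a horizontal slab of $(0,1)^N$ of
thickness $2^{1+k(d-N)}$. For large $k_0$ these slabs can be stacked in $(0,1)^N$,
without gaps, so that they accumulate at $\{x_N=0\}$. Let $\Omega$ be $(0,1)^N$
with all the cups removed.

To verify (H$_d$), use balls of radius $2^{-j}$. The boundaries of the cups with
$k\le j$ require $C\sum_{k\le j}2^{kd}2^{(j-k)(N-1)}\le C2^{jd}$ balls. The other
cups lie in a slab of thickness $C2^{j(d-N)}$, which requires $C2^{jd}$ balls. The
outer boundary requires $C2^{j(N-1)}$ balls.

To verify (H$_\mu$) with $\mu=0$, take an extension operator $E$ from
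$Y\setminus K$ to $Y$ that preserves constants. By Poincar\'e's inequality,
$\|\nabla Eu\|_2\le C\|\nabla u\|_2$. Applying its rescalings in all cells, we
extend $W^{1,2}(\Omega)$ boundedly into $W^{1,2}((0,1)^N)$, and Sobolev's
inequality applies. Finally, the cups of generation $k$ give
$\lfloor2^{kd}\rfloor$ pockets of size $r=2^{-k-3}$ with disjoint balls. We choose
$k$ so that $\tau_0/2<\e/r\le\tau_0$.\qed

\subsection{The global attractor}

Entropy bounds of volume order are well known for equations on the whole space
\cite{CE,Z}. The following argument needs no regularity of $\partial\Omega$, and
completes the proof of Theorem A.

\begin{proposition}
Assume {\rm(H1)} and {\rm(H$_\mu$)}, and let $f$ be odd with $f'(0)<0$. Then, for
small $\delta$ and $\e$,
\[
c\,\e^{-N}\le\HH_\delta(\mathcal G_\e;\Omega_\e)\le C_\delta\,\e^{-N}.
\]
\end{proposition}

\begin{proof}
Interior parabolic estimates give $|\nabla u|\le C/\e$ on $\Omega_{\e/2}$ for all
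$u\in\mathcal G_\e$. This implies the upper bound.

For the lower bound, normalize $F(0)=0$. Since $f'(0)<0$, there is
$\psi\in C_c^\infty(\R^N)$ with $|\psi|\le M$ and
$\int\frac12|\nabla(t\psi)|^2+F(t\psi)\le-ct^2$ for $|t|\le1$. Place in $\Omega$
translates $\psi_1,\dots,\psi_{2n}$ of $\psi(\cdot/\e)$ with disjoint supports,
where $n\ge c\e^{-N}$. Choose linear forms $l_1,\dots,l_{2n}$ on $\R^n$, any $n$
of which are independent. By compactness, after multiplying them by a large
constant, each $y\in\mathbb S^{n-1}$ has $|l_i(y)|\ge1$ for at least $n$ indices.
The map
\[
\Gamma(y)=\sum_i\max\{-1,\min\{1,l_i(y)\}\}\,\psi_i
\]
is odd and continuous, and $\mathcal L(\Gamma(y))\le-cn\e^N\le-c$. Hence every
$u=S(t)\Gamma(y)$ satisfies $|u|\le M$ and $\int_\Omega F(u)\le-c$. For small
$\delta$ and $\e$, it follows that $|u|>4\delta$ on a proportion at least
$c_1\in(0,1)$ of $\Omega_\e$.

Fix $t>0$ so large that $X=S(t)\Gamma(\mathbb S^{n-1})$ is within $\delta$ of
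$\mathcal G_\e$. Then $X$ is covered by
$L=\exp\HH_\delta(\mathcal G_\e;\Omega_\e)$ sets of diameter at most $3\delta$ in
$L^\infty(\Omega_\e)$. Pick an element $u_j\in X$ from each of these sets that
meets $X$. Suppose that $L(1-c_1)^{n-1}<1$. A random choice then gives points
$x_1,\dots,x_{n-1}\in\Omega_\e$ such that $\max_i|u_j(x_i)|>4\delta$ for every $j$.
Evaluating $S(t)\Gamma(y)$ at these points defines an odd continuous map
$\mathbb S^{n-1}\to\R^{n-1}\setminus\{0\}$. This contradicts the Borsuk--Ulam
theorem, and so $\log L\ge c(n-1)$.
\end{proof}

\section{Summary}\label{sum}

The global attractor of \eqref{eq}--\eqref{bc} has in general the entropy of the
volume. The final states of typical trajectories have at most the entropy of the
boundary, and fractal boundaries can attain this bound. The upper bound uses only
the equation and stability in the interior, so it applies equally to Dirichlet,
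mixed and nonlinear boundary conditions.

Several questions are not settled here. Our estimates hold at a fixed resolution
$\delta$, and they do not bound the number of nearly degenerate stable equilibria
within one $\delta$-ball. We do not know whether (H2) can be dropped when $N=2$
and $d\le3/2$, or whether any logarithmic factor is necessary when $d=N-1$. On the
snowflake with $s\ge d-1/2$ the upper bound still holds, but the nonlocal energy
of our test functions is no longer small, and we have no matching lower bound.

\section{Appendix}

We verify that typical trajectories converge to points of $\mathcal S_\e$. On
smooth domains results of this type are classical \cite{Hi,EHS}, and we only adapt
known arguments. Step 1 follows the idea of Hale and Raugel \cite{HR}. The proofs
of Theorems A and B do not use this section.

\begin{proposition}
Assume {\rm(H1)} and {\rm(H$_\mu$)}. Let $u_0,v_0\in L^\infty(\Omega)$, with
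$v_0\ge0$ and $v_0\ne0$. For all but countably many $h\in\R$, the orbit
$S(t)(u_0+hv_0)$ converges in $L^\infty(\Omega)$ to a point of $\mathcal S_\e$.
\end{proposition}

\begin{proof}
Let $u(t)$ be an orbit and $\omega$ its limit set. For an equilibrium $p$ write
$L_p=\e^2A+f'(p)$. Its lowest eigenvalue is simple, with a normalized
eigenfunction $\varphi$ that is positive and continuous in $\Omega$.

\emph{Step 1} (If $p\in\omega$ is stable, then $\omega=\{p\}$). Let
$0\le\lambda_1<\lambda_2$ be the first two eigenvalues of $L_p$, and put
$\eta=(\lambda_2-\lambda_1)/4$. The $L^2$ and $L^\infty$ topologies agree on the
compact closure $X$ of $\{u(t):t\ge1\}$. So there is a small $L^2$-ball
$U\subset X$ around $p$ in which the difference $v$ of two solutions satisfies
$\|\partial_tv+L_pv\|_2\le\eta\|v\|_2$. For
$\Phi(v)=2(v,\varphi)^2-\|v\|_2^2$ this gives
\[
\frac d{dt}\Phi(v)\ge-(\lambda_1+\lambda_2)\Phi(v)+2\eta\|v\|_2^2 .
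\]
Thus the condition $\Phi(v)>0$ persists while both solutions stay in $U$, and it
holds for the difference of two distinct equilibria in $U$.

Suppose that $\omega\ne\{p\}$. As $\omega$ is connected, for each small $\rho>0$ it
contains distinct points $p_1,p_2,p_3$ within $L^2$-distance $\rho$ of $p$. Number
them so that $(p_i,\varphi)$ is strictly increasing. At a time when $u(t)$ is very
close to $p_2$,
\[
\Phi(u-p_1)>0,\qquad\Phi(u-p_3)>0,\qquad(p_1,\varphi)<(u,\varphi)<(p_3,\varphi).
\]
These inequalities persist while $u\in U$, and they imply $\|u-p\|_2\le4\rho$. So
they hold for all later times. Since $\rho$ is arbitrary, $\omega=\{p\}$, which is
a contradiction.

\emph{Step 2} (Unstable limit sets repel). Suppose that $\lambda_1(p)<0$ for all
$p\in\omega$. We claim that there is $c(u)>0$ such that
\begin{equation}\label{gap}
\liminf_{t\to\infty}\int_\Omega(\tilde u(t)-u(t))\ge c(u)
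\end{equation}
for every solution $\tilde u$ with $\tilde u(0)\ge u(0)$ and $\tilde u(0)\ne u(0)$.

Fix a closed ball $B\subset\Omega$. For $p\in\omega$, ultracontractivity gives
$e^{\lambda_1t}e^{-tL_p}\one_B\to(\one_B,\varphi)\varphi$ uniformly. Hence
$e^{-T_pL_p}\one_B\ge4\one_B$ for some $T_p\ge1$. By continuous dependence and
comparison,
\[
S(T_p)(y+\kappa\one_B)-S(T_p)y\ge2\kappa\one_B
\]
for all $y$ in an $L^\infty$-neighborhood of $p$ and all $0<\kappa\le\kappa_p$.
Finitely many of these neighborhoods cover $\omega$, and so contain $u(t)$ for
large $t$. Let $\kappa_*$ be the least of the corresponding $\kappa_p$, and $T_*$
the largest $T_p$. At each positive time, $\tilde u-u$ has a positive minimum on
$B$. Iterating and using monotonicity, we obtain times $t_j\to\infty$ with gaps at
most $T_*$ such that $\tilde u(t_j)-u(t_j)\ge\kappa_*\one_B$. Between these times,
\[
\int_\Omega(\tilde u-u)\ge\kappa_*e^{-CT_*}(e^{-T_*\e^2A}\one_B,\one_B)>0,
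\]
where $C$ bounds $|f'|$ on $[-M-1,M+1]$. This proves \eqref{gap}.

\emph{Step 3} (Conclusion). Let $h_1<\dots<h_n$ be parameters for which the
assertion fails, with orbits $u_1,\dots,u_n$. By Step 1, Step 2 applies to each of
them. Adding \eqref{gap} for consecutive orbits gives
$\sum_{i<n}c(u_i)\le2M|\Omega|$. Hence there are only countably many such
parameters.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} V. Afraimovich, A. Babin and S.-N. Chow. \emph{Spatial chaotic
structure of attractors of reaction-diffusion systems}. Trans. Amer. Math. Soc.
\textbf{348} (1996), 5031--5063.

\bibitem{AW} W. Arendt and M. Warma. \emph{The Laplacian with Robin boundary
conditions on arbitrary domains}. Potential Anal. \textbf{19} (2003), 341--363.

\bibitem{BG} H. Brezis and T. Gallouet. \emph{Nonlinear Schr\"odinger evolution
equations}. Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{Cal} \emph{Calibrations and sharp rigidity of level sets for the
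Allen--Cahn equation}. Preprint, arXiv:2612.37878.

\bibitem{CH} R. G. Casten and C. J. Holland. \emph{Instability results for
reaction diffusion equations with Neumann boundary conditions}. J. Differential
Equations \textbf{27} (1978), 266--273.

\bibitem{CFFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon and
J. Serra. \emph{Stable solutions of the Allen--Cahn equation in dimension three
are one-dimensional}. arXiv:2609.30194.

\bibitem{CE} P. Collet and J.-P. Eckmann. \emph{Extensive properties of the
complex Ginzburg--Landau equation}. Comm. Math. Phys. \textbf{200} (1999),
699--722.

\bibitem{Dan} E. N. Dancer. \emph{Stable and finite Morse index solutions on
$\R^n$ or on bounded domains with small diffusion}. Trans. Amer. Math. Soc.
\textbf{357} (2005), 1225--1243.

\bibitem{D} D. Daners. \emph{Robin boundary value problems on arbitrary domains}.
Trans. Amer. Math. Soc. \textbf{352} (2000), 4207--4236.

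\bibitem{Don} D. L. Donoho. \emph{Wedgelets: nearly minimax estimation of edges}.
Ann. Statist. \textbf{27} (1999), 859--897.

\bibitem{EHS} G. A. Enciso, M. W. Hirsch and H. L. Smith. \emph{Prevalent
behavior of strongly order preserving semiflows}. J. Dynam. Differential
Equations \textbf{20} (2008), 115--132.

\bibitem{GW} C. G. Gal and M. Warma. \emph{Long-term behavior of
reaction-diffusion equations with nonlocal boundary conditions on rough domains}.
arXiv:1503.05744.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential
Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{GS} P. Gyrya and L. Saloff-Coste. \emph{Neumann and Dirichlet Heat
Kernels in Inner Uniform Domains}. Ast\'erisque \textbf{336}, 2011.

\bibitem{HR} J. K. Hale and G. Raugel. \emph{Convergence in gradient-like systems
with applications to PDE}. Z. Angew. Math. Phys. \textbf{43} (1992), 63--124.

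\bibitem{Hi} M. W. Hirsch. \emph{Stability and convergence in strongly monotone
dynamical systems}. J. Reine Angew. Math. \textbf{383} (1988), 1--53.

\bibitem{Ke} J. P. Keener. \emph{Propagation and its failure in coupled systems
of discrete excitable cells}. SIAM J. Appl. Math. \textbf{47} (1987), 556--572.

\bibitem{KS} R. V. Kohn and P. Sternberg. \emph{Local minimisers and singular
perturbations}. Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 69--84.

\bibitem{Le} N. Q. Le. \emph{Isolation of scalar Allen--Cahn local minimizers}.
arXiv:2609.11797.

\bibitem{LLW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu. \emph{Stable De
Giorgi conjecture of the Allen--Cahn equation in $\R^3$}. arXiv:2609.21680.

\bibitem{Lo} L. Lov\'asz. \emph{On the ratio of optimal integral and fractional
covers}. Discrete Math. \textbf{13} (1975), 383--390.

\bibitem{Ma} H. Matano. \emph{Asymptotic behavior and stability of solutions of
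semilinear diffusion equations}. Publ. Res. Inst. Math. Sci. \textbf{15} (1979),
401--454.

\bibitem{Mo1} L. Modica. \emph{A gradient bound and a Liouville theorem for
nonlinear Poisson equations}. Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{Mo2} L. Modica. \emph{The gradient theory of phase transitions and the
minimal interface criterion}. Arch. Rational Mech. Anal. \textbf{98} (1987),
123--142.

\bibitem{Sa} D. H. Sattinger. \emph{Monotone methods in nonlinear elliptic and
parabolic boundary value problems}. Indiana Univ. Math. J. \textbf{21} (1972),
979--1000.

\bibitem{SZ} P. Sternberg and K. Zumbrun. \emph{Connectivity of phase boundaries
in strictly convex domains}. Arch. Rational Mech. Anal. \textbf{141} (1998),
375--400.

\bibitem{WW} K. Wang and J. Wei. \emph{Second order estimate on transition
layers}. arXiv:1810.09599.

\bibitem{Z} S. Zelik. \emph{Attractors of reaction-diffusion systems in unbounded
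domains and their spatial complexity}. Comm. Pure Appl. Math. \textbf{56} (2003),
584--637.

\end{thebibliography}
\end{document}
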